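\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lp}{\ell^p_E}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of the Fredholm criterion for band-dominated operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{S}pakula and Willett proved that a rich band-dominated operator on a bounded geometry metric space with property A is $\cP$-Fredholm exactly when each of its limit operators is invertible. We give a short, self-contained proof for all exponents $1<p<\infty$ and all Banach spaces of coefficients. We build a parametrix without first bounding the inverses of the limit operators, and so need neither metric sparsification nor localisation of lower norms.
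\end{abstract}

\maketitle

\section{Introduction}

An operator on $\ell^p(\Z^N)$ is \emph{band-dominated} if it can be approximated in norm by matrices with finitely many non-zero diagonals. Sliding its matrix off to infinity along the main diagonal produces its \emph{limit operators}. By a theorem of Rabinovich, Roch and Silbermann \cite[Theorem 2.2.1]{RRS}, the operator is Fredholm precisely when its limit operators have uniformly bounded inverses. Roe \cite{Roe} carried this over to exact groups for $p=2$, and Lindner and Seidel \cite{LS} showed that on $\Z^N$ the uniform bound is automatic. \v{S}pakula and Willett then defined limit operators on metric spaces, and proved the following result. Its terms are all defined below.

\begin{theorem}[{\cite[Theorem 5.1]{SW}}]\label{main}
Suppose that $X$ is a strongly discrete metric space with bounded geometry and property A, that $E$ is a Banach space, and that $1<p<\infty$. For a rich band-dominated operator $A$ on $\lp(X)$, the conditions below are equivalent:
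\begin{enumerate}[(1)]
\item $A$ is $\cP$-Fredholm;
\item $\Phi_\omega(A)$ is invertible for each $\omega\in\partial X$, and $\sup_{\omega}\|\Phi_\omega(A)^{-1}\|<\infty$;
\item $\Phi_\omega(A)$ is invertible for each $\omega\in\partial X$.
\end{enumerate}
\end{theorem}

The proof in \cite{SW} has two hard parts. The implication (2)$\Rightarrow$(1) is reduced to band operators by a density theorem, and a parametrix is then glued together from exact local inverses. The implication (3)$\Rightarrow$(2) follows Lindner and Seidel. Property A is exchanged for the metric sparsification property \cite{CTWY,BNSWW,Sako}, lower norms are localised, and an induction over nested balls, followed by a passage to the limit, finds a limit operator of least lower norm.

Zhang's extension to $p\in\{0,1,\infty\}$ \cite{Zhang} and Hagger and Seifert's theory for metric measure spaces \cite{HS} also go through lower norms. For $C^*$-algebras there are other approaches: a nonstandard one \cite{GQW}, and one through groupoids due to Austin and Zhang \cite{AZ}. The latter extends a theorem of Exel \cite{Exel} that rests on the generalised Effros--Hahn theorem, and is confined to Hilbert space.

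Here we go straight from (3) to (1). For each $k\in\N$ we fix in advance a radius $s_k$ so large that approximate local inverses of norm at most $k$, on balls of radius $s_k$, can be glued with error at most $2^{-k-1}$. Let $Z_k$ be the set of centres of balls on which such a local inverse exists. Condition (3) implies that the sets $Z_k$ give an open cover of the Stone--\v{C}ech boundary $\partial X$, so finitely many of them cover $X$ up to a finite set. We glue over each of these and add the results. However many sets were needed, the total error is at most $1/2$, and we have a parametrix.

Thus one gluing argument does the work of both hard parts, and nothing corresponding to \cite[Section 7]{SW} remains. As approximate local inverses suffice, we can also work with $A$ itself throughout. We do not need the density of rich band operators, the multiplicativity of $\Phi_\omega$, or the metric on the limit spaces. No result from the papers above is used.

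Several ingredients are borrowed. The definitions are those of \cite{SW}. The gluing formula and the commutator estimate behind it come from \cite[Lemmas 6.3 and 6.4]{SW}, and have antecedents in \cite{RRS}. Sections \ref{sec:spaces}--\ref{sec:main} condense the corresponding material in \cite{SW}. Patching local inverses over a finite subcover is the idea of Simonenko's local principle \cite{Sim}, and a sequence of scales with summable errors already appears in the induction of \cite[Theorem 8]{LS}. What we believe to be new is tying the scale to the norm of the local inverse, which lets the finite subcover replace that induction.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes notation. Sections \ref{sec:spaces} and \ref{sec:ops} construct limit spaces and limit operators, and show that $A$ is locally close to its limit operators. We deduce (1)$\Rightarrow$(2) in Section \ref{sec:main}, and prove (3)$\Rightarrow$(1) in Section \ref{sec:param}.

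\section{Preliminaries}\label{sec:prelim}

Throughout, $E$ is a Banach space, $1<p<\infty$, and $1/p+1/q=1$. We write $B(x;r)$ for closed balls, and $\N=\{1,2,\dots\}$. The metric space $X$ has \emph{bounded geometry}, meaning that
$$
N_r:=\sup_{x\in X}|B(x;r)|<\infty\quad\text{for all } r>0.
$$
In particular $X$ is countable. We assume that it is infinite, as Theorem \ref{main} is trivial otherwise. \emph{Strong discreteness} asks that the values of the metric form a discrete subset of $\R$; we shall not use it.

Let $\lp(X)=\ell^p(X,E)$, and regard operators on this space as $X$-by-$X$ matrices over $\cL(E)$. We write $P_Y$ for multiplication by the characteristic function of a set $Y$, and abbreviate $P_{B(x;s)}$ to $P_{x,s}$.

A matrix $T$ has \emph{propagation at most $r$} if $T_{xy}=0$ whenever $d(x,y)>r$. In that case H\"older's inequality gives
$$
\|(Tv)(x)\|^p\le N_r^{p-1}\sum_{y\in B(x;r)}\|T_{xy}\|^p\|v(y)\|^p,
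$$
and summing over $x$ shows that
\begin{equation}\label{schur}
\|T\|\le N_r\sup_{x,y}\|T_{xy}\|.
\end{equation}
This holds equally if the entries map one Banach space to another.

\begin{definition}
A \emph{band operator} is a matrix of finite propagation with uniformly bounded entries. The norm closure of the algebra of band operators is denoted $\cA$, and its elements are \emph{band-dominated}.

A bounded operator $K$ is \emph{$\cP$-compact} if, given $\epsilon>0$, some finite $F\subseteq X$ satisfies $\|K-KP_F\|<\epsilon$ and $\|K-P_FK\|<\epsilon$. We write $\cK$ for the set of these operators. An operator $A\in\cA$ is \emph{$\cP$-Fredholm} if $BA-1$ and $AB-1$ lie in $\cK$ for some bounded operator $B$.
\end{definition}

The inequalities above give $\|K-P_FKP_F\|<2\epsilon$, so $\cK$ is the closure of the matrices with finitely many non-zero entries. These matrices form an ideal in the band operators, and hence $\cK$ is a closed ideal in the unital Banach algebra $\cA$.

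We view an ultrafilter on $X$ as a finitely additive, $\{0,1\}$-valued probability measure on all subsets of $X$, and use the phrase `almost every' accordingly. Limits $\lim_{x\to\omega}$ are taken along the ultrafilter $\omega$. The ultrafilters that vanish on finite sets form the \emph{Stone--\v{C}ech boundary} $\partial X$. This is a compact space in which the sets $\{\omega\mid\omega(Z)=1\}$, $Z\subseteq X$, are open. Such a set is empty only if $Z$ is finite.

\section{Limit spaces}\label{sec:spaces}

Fix $\omega\in\partial X$.

\begin{definition}
A \emph{partial translation} is an injection $t$ from a subset $D\subseteq X$ into $X$ whose \emph{displacement} $\sup_{x\in D}d(x,t(x))$ is finite. It is \emph{compatible} with $\omega$ if $\omega(D)=1$, and then $t(\omega)$ denotes the ultrafilter $S\mapsto\omega(t^{-1}(S))$. The \emph{limit space} $X(\omega)$ is the set of all ultrafilters $t(\omega)$ obtained in this way.
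\end{definition}

For $s\in\N$, let $F_s\subseteq X(\omega)$ consist of those $t(\omega)$ for which $t$ has displacement at most $s$. These sets increase to $X(\omega)$. The next lemma places a copy of the whole limit space around each point of $X$.

\begin{lemma}\label{coords}
Each $F_s$ is finite, and there are injections $j_x:X(\omega)\to X$, one for each $x\in X$, with the following properties.
\begin{enumerate}[(a)]
\item For each compatible $t$, we have $j_x(t(\omega))=t(x)$ for almost every $x$.
\item For each $s\in\N$, we have $j_x(F_s)=B(x;s)$ for almost every $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $s$, colour the points of $X$ one at a time with $N_{2s}$ colours, so that distinct points of the same colour are more than $2s$ apart. A ball of radius $s$ then contains at most one point of each colour.

We first note that compatible partial translations satisfy
\begin{equation}\label{germ}
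t(\omega)=t'(\omega)\iff t(x)=t'(x)\text{ for almost every }x.
\end{equation}
One direction is clear. For the other, let $s$ bound both displacements. The ultrafilter $t(\omega)=t'(\omega)$ gives measure one to some colour class. So for almost every $x$, the points $t(x),t'(x)\in B(x;s)$ share a colour and must coincide.

Next fix $s$, and let $D$ be the colour class with $\omega(D)=1$. For each colour $c$, let $u_c$ send $x\in D$ to the point of colour $c$ in $B(x;s)$, whenever there is one. Distinct points of $D$ are more than $2s$ apart, so $u_c$ is a partial translation. Discard those $u_c$ whose domain has measure zero. The remaining ones satisfy
\begin{equation}\label{ball}
B(x;s)=\{u_c(x)\}_c\quad\text{for almost every }x.
\end{equation}
A compatible $t$ of displacement at most $s$ therefore agrees almost everywhere with one of them. Thus $F_s=\{u_c(\omega)\}_c$, which is finite.

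It follows that $X(\omega)$ can be listed without repetition as a finite or infinite sequence $\alpha_n=t_n(\omega)$. Define $j_x(\alpha_n)$ recursively to be $t_n(x)$ if this point is defined and has not yet been used as a value of $j_x$, and any unused point of $X$ otherwise. By \eqref{germ}, for each $n$ the points $t_1(x),\dots,t_n(x)$ are defined and distinct for almost every $x$, and for such $x$ we have $j_x(\alpha_n)=t_n(x)$. Now (a) follows from \eqref{germ}, and (b) from (a) and \eqref{ball}.
\end{proof}

Let $J_x:\lp(X(\omega))\to\lp(X)$ be the isometry that transports a function along $j_x$ and extends it by zero. Let $R_x$ be the contraction $w\mapsto w\circ j_x$ in the opposite direction. Then
\begin{equation}\label{JR}
R_xJ_x=1\quad\text{and}\quad J_xP_FR_x=P_{j_x(F)}\quad\text{for all }F\subseteq X(\omega).
\end{equation}
In particular, for each $s$ and almost every $x$,
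\begin{equation}\label{JRball}
J_xP_{F_s}R_x=P_{x,s},\qquad J_xP_{F_s}=P_{x,s}J_x,\qquad P_{F_s}R_x=R_xP_{x,s}.
\end{equation}

\section{Limit operators}\label{sec:ops}

\begin{definition}
An operator $A\in\cA$ is \emph{rich} if $\lim_{x\to\omega}A_{t(x)t'(x)}$ exists in the norm of $\cL(E)$ for every $\omega\in\partial X$ and all partial translations $t,t'$ compatible with $\omega$. Its \emph{limit operator} $\Phi_\omega(A)$ is then the $X(\omega)$-by-$X(\omega)$ matrix which has this limit as its $(t(\omega),t'(\omega))$ entry.
\end{definition}

By \eqref{germ}, the entries are well defined. Fix a rich $A$ and $\omega\in\partial X$, and write $\Phi=\Phi_\omega(A)$. Lemma \ref{coords}(a) says that $R_xAJ_x\to\Phi$ entry by entry. So for finite $F,G\subseteq X(\omega)$ we have the norm limit
\begin{equation}\label{blocks}
P_G\Phi P_F=\lim_{x\to\omega}P_GR_xAJ_xP_F=\lim_{x\to\omega}R_xP_{j_x(G)}AP_{j_x(F)}J_x.
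\end{equation}
Hence $\|P_G\Phi P_F\|\le\|A\|$, and $\Phi$ defines a bounded operator on $\lp(X(\omega))$.

The following metric version of the $\cP$-strong convergence of \cite{RRS} is all that we need to know about limit operators.

\begin{proposition}\label{approx}
Put $\Delta_x=A-J_x\Phi R_x$. Then for every $s\in\N$,
$$
\lim_{x\to\omega}\|\Delta_xP_{x,s}\|=0=\lim_{x\to\omega}\|P_{x,s}\Delta_x\|.
$$
\end{proposition}

\begin{proof}
Let $\epsilon>0$. Choose a band operator within $\epsilon$ of $A$, and an integer $r\ge s$ such that its propagation is at most $r-s$. Then
$$
\|P_YAP_{x,s}\|\le\epsilon\quad\text{whenever }Y\cap B(x;r)=\varnothing.
$$
If $G\subseteq X(\omega)\setminus F_r$ is finite, then $j_x(G)$ misses $j_x(F_r)=B(x;r)$ for almost every $x$, so \eqref{blocks} gives $\|P_G\Phi P_{F_s}\|\le\epsilon$. As $G$ is arbitrary, $\|(1-P_{F_r})\Phi P_{F_s}\|\le\epsilon$. By \eqref{JRball}, for almost every $x$,
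\begin{align*}
\Delta_xP_{x,s}={}&J_xP_{F_r}(R_xAJ_x-\Phi)P_{F_s}R_x\\
&+(1-P_{x,r})AP_{x,s}-J_x(1-P_{F_r})\Phi P_{F_s}R_x.
\end{align*}
The first term tends to zero by \eqref{blocks}, and the others have norm at most $\epsilon$ each. This proves the first equality. The second is proved by the same argument, with the projections on the left and right of $A$ and $\Phi$ interchanged.
\end{proof}

\section{The main theorem}\label{sec:main}

In Theorem \ref{main}, (2) obviously implies (3). Here we show that (1) implies (2), for which property A is not required.

\begin{proof}[Proof of Theorem \ref{main}, (1) implies (2)]
Let $B$ be a bounded operator such that $K=BA-1$ and $K'=AB-1$ are $\cP$-compact. Fix $\omega\in\partial X$ and $s\in\N$, and keep the notation of Section \ref{sec:ops}. A given finite set meets $B(x;s)$ for only finitely many $x$, so $\|KP_{x,s}\|$ and $\|P_{x,s}K'\|$ tend to zero as $x\to\omega$.

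Take a vector $v=P_{F_s}v$ in $\lp(X(\omega))$, and a bounded functional $\lambda=\lambda P_{F_s}$ on that space. Substitute $A=J_x\Phi R_x+\Delta_x$ into $1=BA-K$ and $1=AB-K'$. By \eqref{JR} and \eqref{JRball}, for almost every $x$ we obtain
\begin{align*}
J_xv&=BJ_x\Phi v+(B\Delta_x-K)P_{x,s}J_xv,\\
\lambda R_x&=\lambda\Phi R_xB+\lambda R_xP_{x,s}(\Delta_xB-K').
\end{align*}
The left-hand sides have norms $\|v\|$ and $\|\lambda\|$, and the last term in each line tends to zero by Proposition \ref{approx}. Therefore
$$
\|v\|\le\|B\|\,\|\Phi v\|\quad\text{and}\quad\|\lambda\|\le\|B\|\,\|\lambda\Phi\|.
$$
As $s$ varies, such $v$ are dense in $\lp(X(\omega))$, and such $\lambda$ are dense in its dual $\ell^q_{E^*}(X(\omega))$. So both inequalities hold for all $v$ and $\lambda$. Thus $\Phi$ is bounded below and has dense range, whence it is invertible, with $\|\Phi^{-1}\|\le\|B\|$.
\end{proof}

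\section{Partitions of unity and parametrices}\label{sec:param}

It remains to show that (3) implies (1). In this section $X$ has property A, and $A\in\cA$ is fixed.

\subsection{Partitions of unity}

We use Yu's property A \cite{Yu} in the following standard form; see \cite[Theorem 1.2.4]{Wil}.

\begin{definition}\label{propA}
The space $X$ has \emph{property A} if for all $r,\delta>0$ there are functions $f_i:X\to[0,1]$, $i\in I$, with supports of uniformly bounded diameter, such that $\sum_if_i=1$ and
$$
\sum_{i\in I}|f_i(x)-f_i(y)|\le\delta\quad\text{whenever }d(x,y)\le r.
$$
\end{definition}

\begin{remark}
In \cite[Definition 6.1]{SW} one is given functions $\phi_i\ge0$ with $\sum_i\phi_i^p=1$ and $\sum_i|\phi_i(x)-\phi_i(y)|^p<\epsilon^p$ instead. Then $f_i=\phi_i^p$ is as above with $\delta=2p\epsilon$, by H\"older's inequality and the bound $|a^p-b^p|\le p|a-b|(a^{p-1}+b^{p-1})$.
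\end{remark}

Given such a partition of unity, define maps from $\lp(X)$ to $\ell^p(I,\lp(X))$ and back by
$$
Wv=(f_i^{1/p}v)_{i\in I},\qquad V\big((v_i)_{i\in I}\big)=\sum_{i\in I}f_i^{1/q}v_i,
$$
the sum being taken pointwise on $X$. For an operator $T$ on $\lp(X)$, let $\wt T=\bigoplus_{i\in I}T$.

\begin{lemma}\label{commute}
The maps $V$ and $W$ are contractions with $VW=1$. For any $\epsilon>0$, the partition of unity can be chosen so that
$$
\|WA-\wt AW\|\le\epsilon\quad\text{and}\quad\|AV-V\wt A\|\le\epsilon.
$$
\end{lemma}

\begin{proof}
Identify $\ell^p(I,\lp(X))$ with $\ell^p(X,\ell^p(I,E))$. Then $W$ and $V$ are diagonal matrices, with entries
$$
W_x:e\mapsto(f_i(x)^{1/p}e)_i,\qquad V_x:(e_i)_i\mapsto\sum_if_i(x)^{1/q}e_i.
$$
Each $W_x$ is isometric, each $V_x$ is contractive by H\"older's inequality, and $V_xW_x=1$. Since $|a^\theta-b^\theta|\le|a-b|^\theta$ for $a,b\ge0$ and $0<\theta<1$, we see in the same way that
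$$
\|W_x-W_y\|\le\delta^{1/p}\quad\text{and}\quad\|V_x-V_y\|\le\delta^{1/q}\quad\text{whenever }d(x,y)\le r.
$$

Choose a band operator $T$ with $\|A-T\|\le\epsilon/3$, and let $r$ bound its propagation. The operators $WT-\wt TW$ and $TV-V\wt T$ have entries $(W_x-W_y)T_{xy}$ and $T_{xy}(V_y-V_x)$. By \eqref{schur}, their norms are at most $N_r\|T\|\delta^{1/p}$ and $N_r\|T\|\delta^{1/q}$. Take $\delta$ so small that both are at most $\epsilon/3$. Replacing $T$ by $A$ adds at most $2\epsilon/3$.
\end{proof}

\subsection{Local inverses}

\begin{definition}\label{local}
We call $A$ \emph{$(M,s,\epsilon)$-invertible at $x\in X$} if there is an operator $C$ on $\lp(X)$ such that
$$
\|C\|\le M,\qquad\|(CA-1)P_{x,s}\|\le\epsilon,\qquad\|P_{x,s}(AC-1)\|\le\epsilon.
$$
\end{definition}

\begin{lemma}\label{exist}
Suppose that $A$ is rich, and that $\Phi_\omega(A)$ has an inverse of norm at most $M$. Then for all $s\in\N$ and $\epsilon>0$, the operator $A$ is $(M,s,\epsilon)$-invertible at $\omega$-almost every point.
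\end{lemma}

\begin{proof}
In the notation of Section \ref{sec:ops}, put $C_x=J_x\Phi^{-1}R_x$. Then $\|C_x\|\le M$, and
$$
C_xA=J_xR_x+C_x\Delta_x,\qquad AC_x=J_xR_x+\Delta_xC_x.
$$
Now $J_xR_x$ is the projection onto the range of $j_x$, which contains $B(x;s)$ for almost every $x$. For such $x$ we have $(C_xA-1)P_{x,s}=C_x\Delta_xP_{x,s}$ and $P_{x,s}(AC_x-1)=P_{x,s}\Delta_xC_x$. Both tend to zero by Proposition \ref{approx}.
\end{proof}

Local inverses can be glued over an arbitrary subset of $X$, at a scale that does not depend on the subset.

\begin{proposition}\label{glue}
For each $\epsilon>0$ there is $s\in\N$ with the following property. If $A$ is $(M,s,\epsilon)$-invertible at every point of a set $Y\subseteq X$, then there is a band operator $B$ with
$$
\|P_Y(BA-1)\|\le(M+1)\epsilon\quad\text{and}\quad\|(AB-1)P_Y\|\le(M+1)\epsilon.
$$
\end{proposition}

\begin{proof}
Take the partition of unity from Lemma \ref{commute}, and let $s$ bound the diameters of the supports. Let $I_Y$ be the set of $i$ for which $\supp(f_i)$ meets $Y$. For $i\in I_Y$ pick $x_i\in\supp(f_i)\cap Y$, so that $\supp(f_i)\subseteq B(x_i;s)$, and pick $C_i$ as in Definition \ref{local} for the point $x_i$. Set $C_i=0$ for $i\notin I_Y$, and define
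$$
C=\bigoplus_{i\in I}C_i,\qquad B=VCW=\sum_{i\in I}f_i^{1/q}C_if_i^{1/p}.
$$
Then $B$ has norm at most $M$ and propagation at most $s$. Since $VW=1$,
\begin{align*}
P_Y(BA-1)&=P_YVC(WA-\wt AW)+P_YV(C\wt A-1)W,\\
(AB-1)P_Y&=(AV-V\wt A)CWP_Y+V(\wt AC-1)WP_Y.
\end{align*}
The first term on the right of each line has norm at most $M\epsilon$. In the second terms, the indices outside $I_Y$ are killed by $P_Y$. For $i\in I_Y$, the projection $P_{x_i,s}$ can be inserted next to any positive power of $f_i$. So the second terms equal
$$
P_YV\Big(\bigoplus_{i\in I_Y}(C_iA-1)P_{x_i,s}\Big)W\quad\text{and}\quad V\Big(\bigoplus_{i\in I_Y}P_{x_i,s}(AC_i-1)\Big)WP_Y,
$$
where the direct sums are extended by zero off $I_Y$. Each has norm at most $\epsilon$.
\end{proof}

\subsection{The parametrix}

\begin{proof}[Proof of Theorem \ref{main}, (3) implies (1)]
For $k\in\N$, put $\epsilon_k=2^{-k-1}/(k+1)$, let $s_k$ be the radius that Proposition \ref{glue} provides for $\epsilon_k$, and define
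$$
Z_k=\{x\in X\mid A\text{ is $(k,s_k,\epsilon_k)$-invertible at }x\}.
$$
If $\omega\in\partial X$ and $k\ge\|\Phi_\omega(A)^{-1}\|$, then $\omega(Z_k)=1$ by Lemma \ref{exist}. So the open sets $\{\omega\mid\omega(Z_k)=1\}$ cover $\partial X$, and by compactness the first $n$ of them do so for some $n$. The set $F=X\setminus(Z_1\cup\dots\cup Z_n)$ has measure zero for every $\omega\in\partial X$, and is therefore finite.

Partition $X\setminus F$ into sets $Y_k\subseteq Z_k$, $1\le k\le n$. Proposition \ref{glue} gives band operators $B_k$ with
$$
\|P_{Y_k}(B_kA-1)\|\le2^{-k-1}\quad\text{and}\quad\|(AB_k-1)P_{Y_k}\|\le2^{-k-1}.
$$
Put $B_L=\sum_{k=1}^nP_{Y_k}B_k$ and $B_R=\sum_{k=1}^nB_kP_{Y_k}$. Adding the estimates gives
$$
\|B_LA-(1-P_F)\|\le\tfrac12\quad\text{and}\quad\|AB_R-(1-P_F)\|\le\tfrac12.
$$
As $P_F\in\cK$, the images of $B_LA$ and $AB_R$ in the Banach algebra $\cA/\cK$ lie within $1/2$ of the identity, and so are invertible. The image of $A$ thus has a left and a right inverse. Hence it is invertible, and $A$ is $\cP$-Fredholm.
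\end{proof}

\begin{remark}
As in \cite[Remark 5.2]{SW}, the parametrix obtained is band-dominated. On the other hand, we do not recover the auxiliary result \cite[Theorem 7.3]{SW} that the infimum of the lower norms of the limit operators is attained. The proof above shows that Theorem \ref{main} does not depend on it.
\end{remark}

\end{document}
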